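\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Configuration realizability problem, $\mathsf{CRP}(G)$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fn}{\mathbb{F}_n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Zer}{\mathcal{Z}}
\newcommand{\CRP}{\mathsf{CRP}}
\newcommand{\HTP}{\mathsf{HTP}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\T}{\mathrm{t}}
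\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ark}{ar}

\title{Intersection configurations in free-times-abelian groups:\\ realizability and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An intersection configuration prescribes which of the intersections of $k$ subgroups are finitely generated. We determine, for every $n\geq 2$ and $m\geq 0$, the configurations that occur in $\Fn\times\ZZ^m$: they are those \emph{supported}, in a linear-algebraic sense, by $k$ subspaces of $\QQ^m$.

\medskip\noindent
We deduce that recognizing these configurations is decidable for $m\leq 1$ and is equivalent to Hilbert's tenth problem over $\QQ$ for each $m\geq 2$. Together with the recent negative solution of the latter, this settles two questions of Delgado, Roy and Ventura. We also show that the least $m$ for which all configurations of $k$ subgroups occur is $k^2/2+O(k)$.
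\end{abstract}

\section{Introduction}

By a theorem of Howson~\cite{Howson}, two finitely generated subgroups of a free group $\Fn$ have a finitely generated intersection. One central factor is enough to destroy this property: in $\mathbb{F}_2\times\ZZ$ there are two subgroups of rank two whose intersection has infinite rank, an example due to Moldavanski (see~\cite{BurnsKam}). Intersections of two subgroups of $\Fn\times\ZZ^m$ were described by Delgado and Ventura, algebraically in~\cite{DV13} and by means of automata with abelian labels in~\cite{DV22}.

For more than two subgroups, Delgado, Roy and Ventura~\cite{DRV} introduced the \emph{intersection configuration} of $H_1,\ldots,H_k$, which records which of the $2^k-1$ intersections are finitely generated. They proved that Howson's theorem is the only restriction on the configurations of a nonabelian free group. They also proved that every configuration occurs in $\Fn\times\ZZ^m$ for some $m$ (their construction needs $m$ exponential in $k$), and found an obstruction showing that $m\geq k-1$ may be necessary. Their paper ends with three questions. The third was answered by Francoeur~\cite{Francoeur}. The other two concern a fixed value of $m$:
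\begin{itemize}
\item Is their obstruction the only one? \cite[Question~7.1]{DRV}
\item Which configurations are realizable in $\Fn\times\ZZ^m$? Is there an explicit characterization, or at least an algorithm that decides realizability and computes a realization? \cite[Question~7.2]{DRV}
\end{itemize}
Configurations have since been studied in other groups (see~\cite{Francoeur,DMV}) but, to our knowledge, these two questions have remained open for every $m\geq 1$. In this paper we answer both.

The main idea is that the abelian labels that a word carries in $k$ subgroups form a family of affine subspaces whose directions do not depend on the word. A failure of the Howson property then corresponds to a way of translating these subspaces so that some prescribed subfamilies have common points and a larger one does not. In dimension two, such incidences already express addition and multiplication of slopes.

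\medskip

In Section~\ref{sec:groups} we recall the description of intersections in $\Fn\times\ZZ^m$ and the language of configurations.

In Section~\ref{sec:arr} we introduce arrangements and prove the characterization, Theorem~\ref{thm:main}. It contains the known free case, and gives a combinatorial criterion for $\Fn\times\ZZ$.

In Section~\ref{sec:problem} we consider the decision problem. Theorem~\ref{thm:HTP} states that, for each $m\geq 2$, it is equivalent to Hilbert's tenth problem over $\QQ$. The encoding of arithmetic by incidences goes back to von Staudt, and the analogous equivalence for rational realizability of matroids is due to Sturmfels~\cite{Sturmfels}. Undecidability (Corollary~\ref{cor:undec}) then follows from the recent preprint~\cite{OpenAI}, on which nothing else in the paper depends.

In Section~\ref{sec:rank} we study the least $m$ needed to realize all configurations of $k$ subgroups. Theorem~\ref{thm:growth} replaces the linear lower bound and the exponential upper bound from~\cite{DRV} by the asymptotic value $k^2/2$.

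Finally, Section~\ref{sec:examples} contains examples. They show that the obstruction from~\cite{DRV} is not the only one for any $m\geq 1$.

\medskip

Throughout, $n\geq 2$ and $[k]=\{1,\ldots,k\}$. Vectors ($\vv a,\vv p,\vv u,\ldots$) are rows and, like matrices ($\vv B,\vv M,\ldots$), are written in boldface. The standard scalar product on $\QQ^m$ is $\vv a\cdot\vv u$, and $U^\perp$ is the subspace of $\QQ^m$ orthogonal to $U$. For subgroups $H_1,\ldots,H_k$ of a group and $\varnothing\neq I\subseteq[k]$, we write $H_I=\bigcap_{i\in I}H_i$.

\section{Free-times-abelian groups and configurations}\label{sec:groups}

We write the elements of $\Fn\times\ZZ^m$ as $w\T^{\vv a}$, with $w\in\Fn$ and $\vv a\in\ZZ^m$, and we let $\pi$ be the projection $w\T^{\vv a}\mapsto w$. Let $\HH\leqslant\Fn\times\ZZ^m$ and $L=\HH\cap\ZZ^m$. Since $L$ is finitely generated, $\HH$ is finitely generated if and only if $\pi(\HH)\simeq\HH/L$ is.

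Following~\cite{DV13,DV22}, the \emph{completion} of $w\in\pi(\HH)$ is the set $C(w)=\{\vv a\in\ZZ^m : w\T^{\vv a}\in\HH\}$. It is a coset of $L$, and $C\colon\pi(\HH)\to\ZZ^m/L$ is a homomorphism. The next lemma appears in~\cite{DV13,DV22} for two subgroups and in~\cite{DRV} in general.

\begin{lem}\label{lem:kernel}
Let $\HH_1,\ldots,\HH_k\leqslant\Fn\times\ZZ^m$ have projections $H_i=\pi(\HH_i)$, abelian parts $L_i=\HH_i\cap\ZZ^m$ and completions $C_i$. For $\varnothing\neq I\subseteq[k]$,
\[
\pi(\HH_I)=\Big\{w\in H_I : \bigcap\nolimits_{i\in I}C_i(w)\neq\varnothing\Big\}.
\]
This is a normal subgroup of $H_I$ with finitely generated abelian quotient.
\end{lem}

\begin{proof}
The equality is a restatement of the definitions. It exhibits $\pi(\HH_I)$ as the preimage, under the homomorphism $(C_i)_{i\in I}\colon H_I\to\bigoplus_{i\in I}\ZZ^m/L_i$, of the diagonal image of $\ZZ^m$.
\end{proof}

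Besides Howson's theorem, we shall use that a nontrivial normal subgroup of infinite index in a free group is never finitely generated; see~\cite[Section~I.3]{LS}.

\begin{defn}[\cite{DRV}]
A \emph{$k$-configuration} is a map $\chi$ from the nonempty subsets of $[k]$ to $\{0,1\}$. It is \emph{realizable} in a group $G$ if there are subgroups $H_1,\ldots,H_k\leqslant G$ such that $H_I$ is finitely generated exactly when $\chi(I)=0$.
\end{defn}

We freely replace $[k]$ by other finite index sets. Only some of the sets with $\chi(I)=1$ will impose conditions.

\begin{defn}
Let $\chi$ be a configuration, and write $\Zer(I)=\{J : \varnothing\neq J\subseteq I,\ \chi(J)=0\}$. A set $I$ with $\chi(I)=1$ is \emph{critical} if it is the union of the members of $\Zer(I)$. It is \emph{isolated} if $|I|\geq 2$ and $\chi(I\setminus\{i\})=0$ for every $i\in I$.
\end{defn}

Isolated sets are critical, and critical sets have at least two elements. If $\chi$ vanishes on singletons (that is, if the subgroups themselves are required to be finitely generated), then every $I$ with $\chi(I)=1$ is critical.

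\section{Arrangements}\label{sec:arr}

We first define the linear objects that correspond to configurations, and then prove the characterization.

\begin{defn}
An \emph{arrangement} of dimension $m$ is a tuple $\UU=(U_1,\ldots,U_k)$ of subspaces of an $m$-dimensional rational vector space $V$. For $I\subseteq[k]$, its \emph{space of relations} on $I$ is
\[
R_I=\Big\{(\vv u_1,\ldots,\vv u_k)\in U_1\oplus\cdots\oplus U_k \ :\ \sum\nolimits_i\vv u_i=\vv 0,\ \text{ and }\vv u_i=\vv 0\text{ for }i\notin I\Big\}.
\]
Note that $R_J\subseteq R_I$ if $J\subseteq I$. We say that $\UU$ \emph{supports} the configuration $\chi$ if
\begin{equation}\label{eq:support}
R_I\neq\sum_{J\in\Zer(I)}R_J\qquad\text{for every critical set }I.
\end{equation}
\end{defn}

Condition~\eqref{eq:support} has a geometric meaning. Take $V=\QQ^m$. A \emph{placement} on $I$ is a tuple $\alpha=(\vv a_i)_{i\in I}$ of vectors of $\QQ^m$, which we picture as the family of affine subspaces $\vv a_i+U_i^\perp$. It is \emph{concurrent on} $J\subseteq I$ if $\bigcap_{i\in J}(\vv a_i+U_i^\perp)\neq\varnothing$. A placement defines a linear form on $\bigoplus_{i\in I}U_i$ by
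\[
\langle\alpha,(\vv u_i)_i\rangle=\sum\nolimits_{i\in I}\vv a_i\cdot\vv u_i,
\]
and every linear form on this space arises in this way.

\begin{lem}\label{lem:dual}
A placement is concurrent on $J$ if and only if its linear form vanishes on $R_J$. Hence \eqref{eq:support} holds at $I$ if and only if some placement on $I$ is concurrent on every $J\in\Zer(I)$ but not on $I$.
\end{lem}

\begin{proof}
A point $\vv p$ lies in $\vv a_i+U_i^\perp$ if and only if $\vv p\cdot\vv u=\vv a_i\cdot\vv u$ for all $\vv u\in U_i$. So concurrency on $J$ means that the restriction of the form to $\bigoplus_{i\in J}U_i$ factors through the sum map $\bigoplus_{i\in J}U_i\to\QQ^m$, whose kernel is $R_J$. The second claim follows from the first.
\end{proof}

We call a placement as in the second claim a \emph{witness} for $I$.

\begin{thm}\label{thm:main}
Let $n\geq 2$ and $m\geq 0$. A configuration $\chi$ is realizable in $\Fn\times\ZZ^m$ if and only if it is supported by an arrangement of dimension $m$. Moreover, a realization can be constructed effectively from a supporting arrangement.
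\end{thm}

\begin{proof}
Suppose that $\HH_1,\ldots,\HH_k$ realize $\chi$, and use the notation of Lemma~\ref{lem:kernel}. Put $U_i=L_i^\perp$, so that $U_i^\perp=\QQ L_i$. Let $I$ be critical, and set
\[
K=\bigcap_{J\in\Zer(I)}\pi(\HH_J).
\]
By Howson's theorem, $K$ is finitely generated. Since $\Zer(I)$ covers $I$, we have $\pi(\HH_I)\leqslant K\leqslant H_I$. The subgroup $\pi(\HH_I)$ is not finitely generated, so it has infinite index in $K$. By Lemma~\ref{lem:kernel}, the quotient $K/\pi(\HH_I)$ is then an infinite finitely generated abelian group. Thus there is $w\in K$ with no positive power in $\pi(\HH_I)$.

Choose $\vv a_i\in C_i(w)$ for $i\in I$. This placement is concurrent on each $J\in\Zer(I)$, because $w\in\pi(\HH_J)$. Suppose it were concurrent on $I$, with common point $\vv p$. For a suitable integer $N\geq 1$ we would have $N\vv p\in N\vv a_i+L_i=C_i(w^N)$ for all $i\in I$, and so $w^N\in\pi(\HH_I)$. Therefore the placement is a witness for $I$, and $(U_1,\ldots,U_k)$ supports $\chi$.

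\medskip
Conversely, suppose that $U_1,\ldots,U_k\leqslant\QQ^m$ support $\chi$, and put $L_i=U_i^\perp\cap\ZZ^m$. Let $S$ range over the sets with $\chi(S)=1$. Choose freely independent elements $x_S,y_S\in\Fn$, write $F_S=\langle x_S,y_S\rangle$, and let $F\leqslant\Fn$ be the free product of the $F_S$. Make the following choices.
\begin{itemize}
\item If $S$ is critical, choose a witness $(\vv a_i^S)_{i\in S}$ for $S$ and a common point $\vv p_J^S$ for each $J\in\Zer(S)$. After multiplying by a positive integer, all these vectors are integral. Then $\vv p_J^S\in\vv a_i^S+L_i$ for $i\in J$.
\item If $S$ is not critical, choose $i_S\in S$ lying in no member of $\Zer(S)$.
\end{itemize}
Put $\vv a_i^S=\vv 0$ whenever it has not been defined above. Let $\phi_i\colon F\to\ZZ^m$ be the homomorphism given by $x_S\mapsto\vv a_i^S$ and $y_S\mapsto\vv 0$. Let $N_S$ be the normal closure of $y_S$ in $F_S$, which is not finitely generated, and define
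\[
K_{i,S}=\begin{cases}1&\text{if }i\notin S,\\ N_S&\text{if $S$ is not critical and }i=i_S,\\ F_S&\text{otherwise.}\end{cases}
\]
Finally, let $H_i\leqslant F$ be the free product of the $K_{i,S}$ over all $S$, and
\[
\HH_i=\{w\T^{\vv a} : w\in H_i,\ \vv a\in\phi_i(w)+L_i\}.
\]
This subgroup has projection $H_i$ and completion $C_i(w)=\phi_i(w)+L_i$. By uniqueness of normal forms in $F$, the group $H_I$ is the free product of the groups $K_{I,S}=\bigcap_{i\in I}K_{i,S}$, and these are trivial unless $I\subseteq S$. We check that $\pi(\HH_I)$ behaves as prescribed.

If $\chi(I)=0$, then $I\in\Zer(S)$ for every $S\supseteq I$. In particular $I$ does not contain $i_S$ when the latter is defined, so $H_I$ is generated by the elements $x_S,y_S$ with $S\supseteq I$. For each of these generators the completions $C_i$, $i\in I$, have a common vector: $\vv p_I^S$ for $x_S$ with $S$ critical, and $\vv 0$ otherwise. Hence $\pi(\HH_I)=H_I$ is finitely generated.

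If $I$ is critical, then $\pi(\HH_I)$ is a normal subgroup of the free group $H_I$, and it contains $y_I$. It contains no positive power of $x_I\in H_I$, since a common vector of the cosets $C_i(x_I^N)=N\vv a_i^I+L_i$, divided by $N$, would make the witness concurrent on $I$. So $\pi(\HH_I)$ has infinite index and is not finitely generated.

If $\chi(I)=1$ and $I$ is not critical, then $K_{I,I}=N_I$. All the $\phi_i$ vanish on it, so $N_I\leqslant\pi(\HH_I)\leqslant H_I$. The retraction of $H_I$ onto its free factor $N_I$ maps $\pi(\HH_I)$ onto $N_I$, and so $\pi(\HH_I)$ is not finitely generated.
\end{proof}

\begin{rem}
If $\chi$ vanishes on singletons, then $\HH_i$ is generated by $L_i$ and the elements $x_S\T^{\vv a_i^S}$, $y_S$ with $i\in S$. In the terminology of~\cite{DV22}, it is recognized by an enriched flower automaton with basepoint subgroup $L_i$ whose abelian labels are the witnesses.
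\end{rem}

For $m=0$ the theorem says that there must be no critical sets, that is, that $\chi^{-1}(0)$ must be closed under unions. This is the characterization for free groups in~\cite{DRV}. For $m=1$ the criterion is still combinatorial.

\begin{cor}\label{cor:one}
A $k$-configuration $\chi$ is realizable in $\Fn\times\ZZ$ if and only if there is $X\subseteq[k]$ with the following property: for every critical $I$, the graph on $I\cap X$ in which two indices are adjacent when they lie in a common member of $\Zer(I)$ has at least two components.
\end{cor}

\begin{proof}
An arrangement in $\QQ$ is determined by $X=\{i:U_i=\QQ\}$. The space $R_I$ consists of the functions $I\cap X\to\QQ$ of sum zero, and $\sum_{J\in\Zer(I)}R_J$ consists of those with sum zero on each component of the graph.
\end{proof}

\begin{rem}\label{rem:obstruction}
The obstruction of~\cite[Proposition~4.3]{DRV} reads as follows. Suppose that $I=I_1\cup\cdots\cup I_r$, with $r\geq 2$ and $\chi(I)=1$, and that $\chi$ vanishes on the union of any $r-1$ of the sets $I_j$. Then realizability in $\Fn\times\ZZ^m$ requires $m\geq r-1$.

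This follows from~\eqref{eq:support}. Indeed, $I$ is critical, and a witness gives affine subspaces $A_j=\bigcap_{i\in I_j}(\vv a_i+U_i^\perp)$ with empty intersection, any $r-1$ of which meet. No $A_j$ contains the intersection of the others, so $\QQ^m\supsetneq A_1\supsetneq A_1\cap A_2\supsetneq\cdots\supsetneq A_1\cap\cdots\cap A_{r-1}\neq\varnothing$. The same argument applies to arrangements over any field.
\end{rem}

We now describe what an isolated set forces on an arrangement.

\begin{defn}
A set $I$ with $|I|\geq 2$ is \emph{essential} for $\UU$ if $R_I\neq\sum_{J\subsetneq I}R_J$. We write $\EE(\UU)$ for the family of essential sets.
\end{defn}

Condition~\eqref{eq:support} holds at every critical set which is essential. At an isolated set, it is equivalent to being essential.

\begin{prop}\label{prop:split}
Let $I$ be essential for an arrangement $\UU$ in $V$. Then there are a decomposition $V=W\oplus V'$ and vectors $\vv u_i\in W$, $i\in I$, any $|I|-1$ of which form a basis of $W$, such that
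\[
U_i=\QQ\vv u_i\oplus(U_i\cap V')\qquad\text{for every }i\in I.
\]
\end{prop}

\begin{proof}
Take $V=\QQ^m$. Choose a relation $\rho=(\vv u_i)_i\in R_I$ and a placement $\alpha=(\vv a_i)_{i\in I}$ such that $\langle\alpha,\rho\rangle=1$ and $\langle\alpha,R_J\rangle=0$ for all $J\subsetneq I$. By Lemma~\ref{lem:dual}, for each $j\in I$ there is a point $\vv p_j$ lying in $\vv a_i+U_i^\perp$ for all $i\in I\setminus\{j\}$. The affine functions $f_i(\vv x)=(\vv a_i-\vv x)\cdot\vv u_i$, $i\in I$, add up to the constant $1$, and $f_i(\vv p_j)=0$ for $i\neq j$. Hence $f_i(\vv p_j)=\delta_{ij}$.

Let $W$ be the span of the $\vv u_i$, and let $V'$ consist of the vectors $\vv u$ for which $\vv p_j\cdot\vv u$ does not depend on $j$. Fix any $o\in I$. For $i,j\in I\setminus\{o\}$,
\[
(\vv p_o-\vv p_j)\cdot\vv u_i=f_i(\vv p_j)-f_i(\vv p_o)=\delta_{ij}.
\]
So the vectors $\vv u_i$ with $i\neq o$, which span $W$, are dual to $|I|-1$ linear forms whose common kernel is $V'$. They are therefore a basis of $W$, and $V=W\oplus V'$.

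If $\vv u\in U_i$, then $\vv p_j\cdot\vv u=\vv a_i\cdot\vv u$ for every $j\neq i$. Thus $U_i\cap V'$ is the kernel of the form $\vv u\mapsto(\vv a_i-\vv p_i)\cdot\vv u$ on $U_i$. This form takes the value $f_i(\vv p_i)=1$ at $\vv u_i$, which proves the last claim.
\end{proof}

\begin{cor}\label{cor:chain}
Let $\UU$ be an arrangement of dimension $m$.
\begin{enumerate}
\item\label{it:lines} If $I$ is essential and $|I|=m+1$, then the $U_i$, $i\in I$, are lines, any $m$ of which are independent.
\item\label{it:chain} If $I_1\subsetneq\cdots\subsetneq I_r$ are essential, then $m\geq\sum_{j=1}^r(|I_j|-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
In \ref{it:lines} we have $V'=0$. For \ref{it:chain}, apply Proposition~\ref{prop:split} to $I_r$. If $J\subsetneq I_r$, the vectors $\vv u_i$, $i\in J$, are independent, so every relation on $J$ has all its entries in $V'$. Hence $I_1,\ldots,I_{r-1}$ are essential for the arrangement $(U_i\cap V')_i$ in $V'$, whose dimension is $m-(|I_r|-1)$. The claim follows by induction on $r$.
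\end{proof}

\section{The realizability problem}\label{sec:problem}

The algorithmic part of \cite[Question~7.2]{DRV} concerns the following problem.

\begin{problem}
Given a configuration $\chi$, decide whether it is realizable in $G$.
\end{problem}

We have just solved it for $\Fn$ and $\Fn\times\ZZ$. For larger $m$ we compare it with \emph{Hilbert's tenth problem over $\QQ$}, denoted by $\HTP(\QQ)$: given a polynomial with integer coefficients, in any number of variables, decide whether it has a rational zero.

We begin in dimension two. If $U_i\leqslant\QQ^2$ is a line, the \emph{slope} $s_i\in\QQ\cup\{\infty\}$ of the index $i$ is the slope of $U_i^\perp$. The relation among slopes that we use is the classical one satisfied by the six sides of a complete quadrangle.

\begin{defn}
Let $E=\{12,34,13,24,14,23\}$ be the edge set of the complete graph on $\{1,2,3,4\}$. A \emph{star} is the set of the three edges at a vertex. The configuration $\chi_\times$ on $E$ vanishes exactly on the stars and on the sets with at most two elements. The configuration $\chi_+$ agrees with $\chi_\times$, except that $\chi_+(\{12,34\})=1$.
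\end{defn}

We list data attached to the edges in the order $(12,34;\,13,24;\,14,23)$.

\begin{lem}\label{lem:quad}
If an arrangement in $\QQ^2$ supports $\chi_+$ or $\chi_\times$, then its six subspaces are lines and adjacent edges have different slopes. Moreover,
\begin{enumerate}
\item if $s_{12}=s_{34}=\infty$, then $s_{13}+s_{24}=s_{14}+s_{23}$;
\item if $s_{12}=\infty$ and $s_{34}=0$, then $s_{13}\,s_{24}=s_{14}\,s_{23}\neq 0$.
\end{enumerate}
Conversely, let $a\neq b$ be rational. If $a,b>0$, then the slopes $(\infty,\infty;\,a,b;\,0,a+b)$ give an arrangement supporting $\chi_+$. If $a,b>1$, then the slopes $(\infty,0;\,a,b;\,1,ab)$ give an arrangement supporting $\chi_\times$.
\end{lem}

\begin{proof}
The edge set of a triangle is isolated in both configurations, and any two adjacent edges lie in a triangle. So the first claim follows from Corollary~\ref{cor:chain}\ref{it:lines}.

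A witness for the critical set $E$ consists of affine lines $\ell_{ij}$ of slope $s_{ij}$, with no common point, such that the three lines in the star of each vertex $i$ meet at a point $P_i$. These four points are distinct. Indeed, suppose that $P_1=P_2$, say. For $j=3,4$, the lines $\ell_{1j}$ and $\ell_{2j}$ have different slopes and both contain $P_1$ and $P_j$. Then all four points coincide, and this point lies on all six lines, a contradiction. Thus $s_{ij}$ is the slope of the segment $P_iP_j$.

Let $i\in\{1,2\}$ and $j\in\{3,4\}$. In case (i), after a translation we have $P_i=(0,p_i)$ and $P_j=(q,p_j)$ with $q\neq 0$, so $s_{ij}=(p_j-p_i)/q$. In case (ii), after a translation we have $P_i=(0,p_i)$ and $P_j=(q_j,0)$. Here $p_i,q_j\neq 0$ because $s_{ij}\neq 0,\infty$, and $s_{ij}=-p_i/q_j$. Both identities follow.

For the converse, take $(P_1,P_2,P_3,P_4)$ to be, respectively,
\[
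\big((0,0),\,(0,-b),\,(1,a),\,(1,0)\big)\qquad\text{and}\qquad\big((0,1),\,(0,b),\,(-1/a,0),\,(-1,0)\big).
\]
The six lines $P_iP_j$ have the stated slopes, which are pairwise distinct except for $s_{12}=s_{34}$ in the first case. So any two of the lines meet, with this one exception. Any three edges include two adjacent ones, whose lines meet only at a point $P_i$, and $P_i$ lies only on the lines of its star. Hence the placement formed by the six lines is concurrent exactly on the sets where the configuration vanishes. Its restrictions are witnesses for all the critical sets.
\end{proof}

To meet the hypotheses of the converse, we put Diophantine equations in a suitable form. An \emph{elementary system} is a finite set of equations $a+b=c$ (\emph{sums}) and $ab=c$ (\emph{products}). In each equation $a,b,c$ are three distinct symbols. All of them are variables, except that $a$ or $b$ may be the constant $1$ in a sum.

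\begin{lem}\label{lem:normal}
From $f\in\ZZ[y_1,\ldots,y_r]$ one can compute an elementary system $\Sigma$ such that:
\begin{enumerate}
\item\label{it:forward} if $f$ has a rational zero, then $\Sigma$ has a rational solution in which all variables are greater than $1$, and $a\neq b$ in every equation;
\item\label{it:back} if $\Sigma$ has a rational solution in which the variables occurring in products are nonzero, then $f$ has a rational zero.
\end{enumerate}
\end{lem}

\begin{proof}
Substitute $y_i=v_i-v_i'$, and write the result as $g-h$, where $g$ and $h$ have nonnegative integer coefficients and constant terms at least $2$. Each of $g,h$ is a sum of at least two monic monomials, repetitions and the monomial $1$ being allowed. Introduce a variable for each partial product of at least two factors and each partial sum of at least two terms, using the same variable for the two total sums. This gives a system $\Sigma_0$ of equations $a\circ b=c$, with $\circ\in\{+,\times\}$, which has a rational solution if and only if $f$ has a rational zero. In that case we may take $v_i,v_i'>1$, and then all the variables are greater than $1$.

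To obtain $\Sigma$, replace each equation $a\circ b=c$ of $\Sigma_0$ by
\[
a\circ d=a',\qquad a'\circ b=c',\qquad c\circ d=c',
\]
where $d,a',c'$ are new variables. Taking each $d$ large gives \ref{it:forward}. Cancelling $d$ in $a\circ d\circ b=c\circ d$ gives \ref{it:back}.
\end{proof}

\begin{prop}\label{prop:plane}
From $f\in\ZZ[y_1,\ldots,y_r]$ one can compute a configuration $\chi_f$, vanishing on singletons, which is supported in dimension two if and only if $f$ has a rational zero.
\end{prop}

\begin{proof}
Let $\Sigma$ be given by Lemma~\ref{lem:normal}. The index set of $\chi_f$ is a disjoint union of blocks, whose elements are labeled by symbols:
\begin{itemize}
\item a block $B_0$ with three elements, labeled $0,1,\infty$;
\item for each sum $a+b=c$, a copy of $E$ labeled $(\infty,\infty;\,a,b;\,0,c)$;
\item for each product $ab=c$, a copy of $E$ labeled $(\infty,0;\,a,b;\,1,c)$.
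\end{itemize}
On the subsets of the block of a sum or a product, let $\chi_f$ be $\chi_+$ or $\chi_\times$, respectively. Put $\chi_f(B_0)=1$, and $\chi_f(\{i,j\})=1$ whenever $i,j$ lie in different blocks and have the same label. On all other sets $\chi_f$ vanishes. The only repeated label within a block is the pair $\{12,34\}$ of a sum, so $\chi_f$ takes the value $1$ on every pair of indices with the same label.

Condition~\eqref{eq:support} at $I$ involves only the subsets of $I$. Therefore an arrangement supports $\chi_f$ if and only if it supports the restriction of $\chi_f$ to each block, and $U_i\cap U_j\neq 0$ whenever $i\neq j$ have the same label.

Suppose that $f$ has a rational zero. Take a solution of $\Sigma$ as in Lemma~\ref{lem:normal}\ref{it:forward}, and give each index the value of its label as slope. The three lines of $B_0$ are distinct, so $B_0$ is essential. The other blocks are supported by Lemma~\ref{lem:quad}. Hence $\chi_f$ is supported.

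Conversely, let an arrangement in $\QQ^2$ support $\chi_f$. By Corollary~\ref{cor:chain}\ref{it:lines} and Lemma~\ref{lem:quad}, all its subspaces are lines, and those of $B_0$ are distinct. Indices with the same label then have the same line. After applying an element of $\mathrm{GL}_2(\QQ)$, we may assume that the labels $0,1,\infty$ have slopes $0,1,\infty$. By Lemma~\ref{lem:quad}, the slopes of the variables are finite and satisfy $\Sigma$, and those occurring in products are nonzero. By Lemma~\ref{lem:normal}\ref{it:back}, $f$ has a rational zero.
\end{proof}

The next lemma transfers this to higher dimensions.

\begin{lem}\label{lem:pad}
Let $m>2$. From a $k$-configuration $\chi$ one can compute a configuration $\chi'$ which is supported in dimension $m$ if and only if $\chi$ is supported in dimension two. If $\chi$ vanishes on singletons, then so does $\chi'$.
\end{lem}

\begin{proof}
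Add a set $D$ of $m+1$ new indices, and fix $B\subseteq D$ with $|B|=m-2$. Put $\chi'(D)=1$, and $\chi'(I\cup B')=\chi(I)$ for $\varnothing\neq I\subseteq[k]$ and $B'\subseteq B$. On all other sets $\chi'$ vanishes. The critical sets of $\chi'$ are the isolated set $D$ and the sets $I\cup B'$ with $I$ critical for $\chi$.

Let $\vv e_1,\ldots,\vv e_m$ be the standard basis of $\QQ^m$, and suppose that $\chi$ is supported by an arrangement in the span of $\vv e_1,\vv e_2$. Assign to the indices in $B$ the lines spanned by $\vv e_3,\ldots,\vv e_m$, and to those in $D\setminus B$ the lines spanned by $\vv e_1$, $\vv e_2$ and $\vv e_1+\cdots+\vv e_m$. Then $D$ is essential, and $R_{I\cup B'}=R_I$ for all $I\subseteq[k]$ and $B'\subseteq B$. So $\chi'$ is supported.

Conversely, let an arrangement in $\QQ^m$ support $\chi'$. By Corollary~\ref{cor:chain}\ref{it:lines}, the $U_b$ with $b\in B$ are independent lines. Let $W$ be their sum. The images of $U_1,\ldots,U_k$ in $\QQ^m/W$ form an arrangement of dimension two, with spaces of relations $\overline R_I$. For $I\subseteq[k]$, reduction modulo $W$ maps $R_{I\cup B}$ onto $\overline R_I$, with kernel $\sum_{i\in I}R_{\{i\}\cup B}$. If $I$ is critical for $\chi$, then $\Zer(I)$ covers $I$, so this kernel is contained in $\sum_{J\in\Zer(I)}R_{J\cup B}$. The latter is a proper subspace of $R_{I\cup B}$, by~\eqref{eq:support} at $I\cup B$. Hence its image $\sum_{J\in\Zer(I)}\overline R_J$ is a proper subspace of $\overline R_I$, as required.
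\end{proof}

\begin{thm}\label{thm:HTP}
For every $n\geq 2$ and $m\geq 2$, the problem $\CRP(\Fn\times\ZZ^m)$ is many-one equivalent to $\HTP(\QQ)$. The same holds if only configurations vanishing on singletons are allowed, and also if $m$ is part of the input.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main}, Proposition~\ref{prop:plane} and Lemma~\ref{lem:pad} reduce $\HTP(\QQ)$ to the most restricted of these problems.

For the opposite reduction, let $\chi$ and $m$ be given. Describe $U_i$ as the row space of an $m\times m$ matrix $\vv B_i$ of unknowns. For each critical set $I$ take new vectors of unknowns $\vv a_i,\vv z_i$ ($i\in I$) and $\vv p_J$ ($J\in\Zer(I)$), subject to
\[
\vv B_i(\vv p_J-\vv a_i)^{\mathsf T}=\vv 0\quad(i\in J\in\Zer(I)),\qquad
\sum_{i\in I}\vv z_i\vv B_i=\vv 0,\qquad
\sum_{i\in I}\vv a_i\cdot(\vv z_i\vv B_i)=1.
\]
By Lemma~\ref{lem:dual}, these equations can be solved in the $\vv z_i$ and $\vv p_J$ exactly when $(\vv a_i)_{i\in I}$ is a witness for $I$. By Theorem~\ref{thm:main}, the whole system has a rational solution if and only if $\chi$ is realizable. Taking a sum of squares turns it into a single equation.
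\end{proof}

The main theorem of the preprint~\cite{OpenAI} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero, the number of variables being part of the input. Combining it with Corollary~\ref{cor:one} and Theorem~\ref{thm:HTP}, we obtain the following.

\begin{cor}\label{cor:undec}
For $n\geq 2$, the problem $\CRP(\Fn\times\ZZ^m)$ is solvable if and only if $m\leq 1$. \qed
\end{cor}

\begin{rem}
If $\chi$ is known to be realizable in $\Fn\times\ZZ^m$, a realization can always be computed: enumerate the arrangements in $\QQ^m$ until one satisfies~\eqref{eq:support}, and apply Theorem~\ref{thm:main}.
\end{rem}

\section{Applications to the abelian rank}\label{sec:rank}

The \emph{abelian rank} $\ark(\chi)$ of a configuration is the least $m$ such that $\chi$ is realizable in $\Fn\times\ZZ^m$. By Theorem~\ref{thm:main}, it does not depend on $n\geq 2$. Let $\mu(k)$ be the largest abelian rank of a $k$-configuration. We start with two general bounds.

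\begin{prop}\label{prop:bounds}
Let $\chi$ be a $k$-configuration, let $\sigma$ be the set of cardinalities of its critical sets, and let $I_1\subsetneq\cdots\subsetneq I_r$ be isolated sets. Then
\[
\sum_{j=1}^r(|I_j|-1)\ \leq\ \ark(\chi)\ \leq\ \sum_{s\in\sigma}(s-1)\ \leq\ \binom k2 .
\]
\end{prop}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:chain}\ref{it:chain}. For the upper bound, consider for each $s\geq 2$ the arrangement of the lines spanned by $(1,i,\ldots,i^{s-2})\in\QQ^{s-1}$, $i\in[k]$. Any $s-1$ of these lines are independent and any $s$ are dependent, so all sets of cardinality $s$ are essential. Now take the direct sum of these arrangements over $s\in\sigma$. Each $R_I$ splits accordingly, so a set which is essential in one summand is essential in the sum. Thus every critical set is essential, and the sum supports $\chi$.
\end{proof}

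The bound $\binom k2$ is asymptotically sharp. The proof uses that arrangements have few possible families of essential sets, which we deduce from the following theorem of Heintz~\cite{Heintz} (see~\cite{RBG} for a short proof of a stronger bound). If $g_1,\ldots,g_t$ are polynomials of degree at most $d$ in $N$ variables over a field, then at most $(1+td)^N$ different sets occur as the \emph{zero pattern} $\{j:g_j(\vv x)=0\}$ of a point $\vv x$.

\begin{lem}\label{lem:count}
For $k$ large enough, at most $2^{k^6}$ families occur as $\EE(\UU)$, where $\UU$ is an arrangement of $k$ subspaces and has dimension at most $\binom k2$.
\end{lem}

\begin{proof}
Enlarging the ambient space does not change the relations, so we may assume that it is $\QQ^m$ with $m=\binom k2$. Write $U_i$ as the row space of an $m\times m$ matrix $\vv B_i$. These matrices have $N=km^2\leq k^5/4$ entries in all.

By Lemma~\ref{lem:dual}, a set $I$ with $|I|\geq 2$ is essential if and only if two nested spaces of placements on $I$ have different dimensions: those concurrent on $I$, and those concurrent on every $I\setminus\{j\}$. Each of these spaces has the form
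\[
\{\alpha : \vv M\alpha^{\mathsf T}+\vv M'\vv p^{\mathsf T}=\vv 0\text{ for some }\vv p\},
\]
where $\vv p$ lists the coordinates of at most $k$ common points, and the entries of $\vv M,\vv M'$ are fixed linear forms in the entries of the $\vv B_i$. The dimension of this space is $m|I|-\rk(\vv M\mid\vv M')+\rk(\vv M')$. Hence $\EE(\UU)$ is determined by the ranks of at most $4\cdot 2^k$ such matrices, each with at most $2km\leq k^3$ columns.

A rational matrix $\vv X$ has the same rank as the symmetric matrix $\vv X^{\mathsf T}\vv X$. This rank is determined by which coefficients of the characteristic polynomial of $\vv X^{\mathsf T}\vv X$ vanish. So $\EE(\UU)$ is determined by the zero pattern of $t\leq 2^{k+2}k^3$ polynomials of degree at most $d=2k^3$. For large $k$ we have $1+td\leq 2^{2k}$, and so $(1+td)^N\leq 2^{k^6}$.
\end{proof}

\begin{thm}\label{thm:growth}
For all sufficiently large $k$,
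\[
\binom k2-19k\ \leq\ \mu(k)\ \leq\ \binom k2 .
\]
The lower bound is attained or exceeded by a configuration vanishing on singletons.
\end{thm}

\begin{proof}
The upper bound is in Proposition~\ref{prop:bounds}. For the lower bound, let $s$ range over the integers with $19\leq s\leq k-19$. For each $s$, choose $k^8$ subsets of $[k]$ of cardinality $s$, uniformly at random and with all choices independent. We claim that the following two properties hold with probability tending to $1$.
\begin{enumerate}
\item\label{it:sparse} No chosen set is obtained from another by removing one element.
\item\label{it:dense} Every family counted in Lemma~\ref{lem:count} which contains all the chosen sets misses, for each $s$, a proportion less than $1/k$ of the sets of cardinality $s$.
\end{enumerate}
A random $s$-set lies in a given $(s+1)$-set with probability $(s+1)/\binom ks\leq k/\binom k{19}$. There are at most $k^{17}$ pairs of choices to consider, so \ref{it:sparse} fails with probability at most $k^{18}/\binom k{19}\to 0$. A family which misses a proportion at least $1/k$ of the $s$-sets, for some $s$, contains all the chosen sets with probability at most $(1-1/k)^{k^8}\leq e^{-k^7}$. So \ref{it:dense} fails with probability at most $2^{k^6}e^{-k^7}\to 0$. This proves the claim.

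Fix a choice with both properties, and let $\chi$ take the value $1$ exactly on the chosen sets. By \ref{it:sparse}, they are all isolated. Let $\UU$ support $\chi$ and have dimension $\ark(\chi)\leq\binom k2$. Then $\EE(\UU)$ contains all the chosen sets, and \ref{it:dense} applies to it.

Order $[k]$ uniformly at random. For each $s$, the initial segment of length $s$ fails to be essential with probability less than $1/k$. There are fewer than $k$ values of $s$, so for some order all these segments are essential. By Corollary~\ref{cor:chain}\ref{it:chain},
\[
\ark(\chi)\ \geq\ \sum_{s=19}^{k-19}(s-1)\ =\ \binom k2-19k+37. \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The first example illustrates the construction in Theorem~\ref{thm:main}. The others are configurations which the obstruction in Remark~\ref{rem:obstruction} fails to exclude. They answer \cite[Question~7.1]{DRV} in the negative for every $m\geq 1$.

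\subsection{A triangle}

Let $\chi$ be the $3$-configuration whose only nonzero value is at $[3]$. It is supported by three distinct lines in $\QQ^2$, and the sides of the triangle with vertices $(0,0),(1,0),(0,1)$ form a witness. The corresponding subgroups of $\mathbb{F}_2\times\ZZ^2$ are
\[
\HH_1=\langle x,\,y,\,\T^{(1,0)}\rangle,\qquad
\HH_2=\langle x,\,y,\,\T^{(0,1)}\rangle,\qquad
\HH_3=\langle x\T^{(1,0)},\,y,\,\T^{(1,-1)}\rangle .
\]
Their pairwise intersections are the subgroups $\langle x\T^{\vv p},y\rangle$, where $\vv p$ is a vertex of the triangle. The triple intersection is the normal closure of $y$ in $\mathbb{F}_2$.

\subsection{Four subgroups of \texorpdfstring{$\Fn\times\ZZ$}{Fn x Z}}

Let $\chi$ be the $4$-configuration taking the value $1$ exactly at $\{1,3\}$, $\{2,4\}$ and $\{1,2,3\}$. In Corollary~\ref{cor:one}, the two pairs force $X=[4]$, and then the graph of $\{1,2,3\}$ is a path. So $\chi$ is not realizable in $\Fn\times\ZZ$.

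In the obstruction of Remark~\ref{rem:obstruction}, each $I_j$ must have an element outside the others. To exclude $m=1$ one needs $r\geq 3$, so the $I_j$ would have to be $\{1\},\{2\},\{3\}$. These do not qualify, because $\chi(\{1,3\})=1$.

\subsection{Parity}

Let $\chi(I)=1$ exactly when $|I|\geq 2$ and $|I|\equiv k\pmod 2$. All these sets are isolated, and the two bounds in Proposition~\ref{prop:bounds} agree:
\[
\ark(\chi)=(k-1)+(k-3)+\cdots=\lfloor k^2/4\rfloor .
\]
In particular, $\mu(k)\geq\lfloor k^2/4\rfloor$ for every $k$. The obstruction never gives a lower bound above $k-1$, since $r\leq k$.

\subsection{An irrational configuration}

Let $f=y^2-2$ and $m\geq 2$. Let $\chi$ be the configuration $\chi_f$ if $m=2$, and the configuration $\chi_f'$ of Lemma~\ref{lem:pad} if $m>2$. Since $f$ has no rational zero, $\chi$ is not realizable in $\Fn\times\ZZ^m$.

The construction of a supporting arrangement from a zero of $f$ works without change over the ordered field $\QQ(\sqrt2)$. So $\chi$ is supported by an arrangement in $\QQ(\sqrt2)^m$ and, by the last sentence of Remark~\ref{rem:obstruction}, the obstruction does not exclude it. Restricting scalars to $\QQ$ leaves the spaces of relations unchanged, so $\chi$ is realizable in $\Fn\times\ZZ^{2m}$.

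\end{document}
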